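\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Maximal Dimensional Variations of Hodge Structure]{Classification and Rigidity of Maximal Dimensional Variations of Hodge Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14C30}

\begin{abstract}
We classify the germs of maximal dimensional variations of Hodge structure in every period domain, with no condition on the Hodge numbers, and more generally in every Mumford--Tate domain. Each germ is a product of Hermitian symmetric domains, Legendrian submanifolds, one parameter families of Hermitian symmetric domains, and factors of two exceptional kinds attached to \(F_4\) and \(E_8\). In a period domain such a germ is determined by its tangent space if and only if no other maximal dimensional integral element meets that space in a hyperplane. We find exactly the Hodge numbers for which this always holds.
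\end{abstract}

\maketitle

\section{Introduction}

Locally, a variation of Hodge structure is a complex submanifold of a period domain \(D\) along which Griffiths' relation \(dF^p\subset F^{p-1}\) holds. The relation is usually not integrable, and the largest dimension \(d\) of a variation is then smaller than the rank of the horizontal distribution. This paper answers two questions.
\begin{itemize}
\item Which germs of variations have dimension \(d\)?
\item When is such a germ determined by its tangent space?
\end{itemize}

The weight two case was studied by Carlson \cite{C} and Carlson--Toledo \cite{CT}, and the dimension problem in higher weight by Carlson--Kasparian--Toledo \cite{CKT}. Under lower bounds on the Hodge numbers, the main theorem of Mayer \cite{M} asserts that maximal dimensional germs are unique, or unique up to congruence, apart from one flexible case in even weight. Robles \cite{R} showed that in any Mumford--Tate domain \(d\) is attained by a Schubert variety, and deduced counterexamples to Mayer's theorem as stated. Panyushev \cite{P} computed \(d\) for all gradings defined by one simple root. We replace Mayer's theorem by a classification which needs no hypothesis, includes the flexible germs, and holds in every Mumford--Tate domain.

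To state it, let \(D=G_\R/V\) be such a domain, with \(G_\R\) connected and semisimple and with complexification \(G\). The reference point \(o\) grades the Lie algebra of \(G\) by \(\g_p=\g^{-p,p}\). Choose simple roots of nonnegative degree. Let \(\Sigma\) be the Dynkin diagram formed by those of degree \(0\) or \(1\), and mark the nodes of degree \(1\). We use Bourbaki's numbering and list the marked nodes in parentheses. A subdiagram \(J\subset\Sigma\) generates a graded semisimple subalgebra \(\g(J)\) and defines a subdomain \(D(J)\) through \(o\). Call two subdiagrams {\it distant} if they are disjoint and no edge joins them. In that case \(D(J\cup J')=D(J)\times D(J')\).

\begin{defi}\label{elementary}
A horizontal germ \(S\subset D(J)\) at \(o\), with \(J\) connected, is {\it elementary} in the following cases.
\begin{enumerate}
\item[(H)] \(\g_2(J)=0\), and \(S\) is the germ of the Hermitian symmetric domain \(D(J)\).
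\item[(L)] The horizontal distribution of \(D(J)\) is a contact structure, and \(S\) is Legendrian.
\item[(R)] \(S\) is a one parameter family of translates of the Hermitian symmetric domain \(D(K)\) (possibly a point), where
\[
\begin{array}{l|c|c}
J&K&\dim S\\ \hline
B_n(k),\ 3\le k\le n&\{1,\dots,n-1\}&k(n-k)+1\\
B_n(1,n),\ n\ge2&\{1,\dots,n-2\}&n-1\\
C_n(1,n-1),\ n\ge3&\{1,\dots,n-3\}&n-2\\
F_4(2,4)&\{1,2\}&3\\
F_4(3,4),\ G_2(1),\ G_2(1,2)&\emptyset&1
\end{array}
\]
\item[(F)] \(J=F_4(4)\), and \(S\) is a surface.
\item[(E)] \(J=E_8(1)\), and \(S\) is a translate, by an element of the complex group fixing \(o\), of the \(22\) dimensional germ of Proposition~\ref{typeE}.
\end{enumerate}
\end{defi}

Germs of type (L) are given by generating functions, and those of type (R) by arbitrary functions of one variable (Proposition~\ref{ruled}). Those of type (F) correspond to the solutions \(u(x,y),v(x,y)\) of the single equation
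\begin{equation}\label{pde}
u_{xxx}v_{yyy}-3u_{xxy}v_{xyy}+3u_{xyy}v_{xxy}-u_{yyy}v_{xxx}=0
\end{equation}
(Proposition~\ref{typeF}). Our main result is the following.

\begin{thm}\label{mainthm}
Let \(D\) be any Mumford--Tate domain.
\begin{enumerate}
\item Every germ of a \(d\) dimensional variation is congruent under \(G_\R\) to a product
\[S_1\times\dots\times S_r\subset D(J_1)\times\dots\times D(J_r)\]
of elementary germs, with \(J_1,\dots,J_r\subset\Sigma\) pairwise distant. Every such product is horizontal, so \(d\) is the largest of their dimensions.
\item Let \(E\) be a \(d\) dimensional integral element, and let \(s\) be the number of components of \(\Sigma\) of type \(E_8(1)\). (For a period domain \(s=0\).)
\begin{enumerate}
\item If another \(d\) dimensional integral element meets \(E\) in a hyperplane, then an infinite dimensional family of germs is tangent to \(E\).
\item If not, and \(s=0\), then exactly one germ is tangent to \(E\). It is the germ of a totally geodesic Hermitian symmetric subdomain congruent to some \(D(J)\).
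\item If not, and \(s>0\), then the germs tangent to \(E\) are parameterized by \(\C^s\) and are congruent under \(G\).
\end{enumerate}
\end{enumerate}
\end{thm}

For a period domain the alternative can be read off from the Hodge numbers \(h_i=h^{w-i,i}\ge0\). Write the weight as \(w=2l+1\) or \(w=2l+2\). For \(w\) odd put \(c(t)=t(t+1)/2\). For \(w\) even let \(m=h_{l+1}\) be the middle Hodge number, and put
\[c(0)=0,\qquad c(1)=m,\qquad c(t)=m+(t-2)\lfloor m/2\rfloor\quad(t\ge2).\]
On the integer vectors \(q=(q_0,\dots,q_l)\) with \(q_0=h_0\) and \(0\le q_i\le h_i\) define
\[f(q)=\sum_{i=1}^l q_{i-1}(h_i-q_i)+c(q_l).\]

\begin{thm}\label{periodthm}
For a period domain \(d=\max f\). Case (2a) of Theorem~\ref{mainthm} occurs for some \(E\) if and only if one of the following holds:
\begin{enumerate}
\item[(i)] two maximum points of \(f\) differ only in one coordinate \(q_i\), they differ there by one, and \(q_{i-1}=1\);
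\item[(ii)] \(w\) is even, \(m>0\), and at some maximum point either \(q_l=2\), or \(q_l\ge3\) and \(m\) is odd.
\end{enumerate}
Otherwise all maximal dimensional germs are Hermitian symmetric, they are determined by their tangent spaces, and they form finitely many congruence classes.
\end{thm}

Several of our tools come from earlier work. The linear model of Section 2 is a form of Mayer's reduction to coupled contact systems, and our use of Cartan's lemma follows his. The reduction to spans of root vectors goes back to Malcev and is used in \cite{CKT,R}. Kostant's theorem was brought to this subject in \cite{R}. The computation of tangent spaces and prolongations at a Borel fixed point is the method used for the Schur rigidity of Schubert varieties in \cite{H,RT}. The rigidity of many Hermitian factors has a counterpart for compact subvarieties in that theory, see \cite{HM,DL}. The main new step here is that, outside a short list of diagrams, a maximal dimensional germ is forced to be a product.

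Section 2 translates the problem into one about submanifolds of a vector space. Section 3 gives a criterion for such a submanifold to be a product. Diagrams with one marked node are treated in Section 4 and the others in Section 5. The two theorems are proved in Section 6, together with a consequence for global variations.

\section{Abelian Submanifolds}

\subsection{The Linear Model}

Let \(G_0\) be the complexification of \(V\), with Lie algebra \(\g_0\). The horizontal space at \(o\) is \(\g_1\). Call a germ of a submanifold \(M\subset\g_1\) at \(0\) {\it abelian} if all its tangent spaces are abelian subspaces of \(\g\).

\begin{prop}[cf.\ \cite{M}]\label{model}
Horizontal germs at \(o\) correspond bijectively to abelian germs. The correspondence preserves the tangent space at the base point, and is compatible with \(G_0\), with subdiagrams and with products.
\end{prop}
\begin{proof}
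The group \(N=\exp\bigoplus_{p>0}\g_p\) is a chart of the compact dual \(\check D\) by \(y\mapsto y\cdot o\). Let \(\pi(y)\) be the component of \(\log y\) in \(\g_1\). The component of \(y^{-1}dy\) in \(\g_1\) is \(d\pi\), so a germ is horizontal exactly when \(y^{-1}dy=d\pi\) on it. Then \(\pi\) embeds the germ, and the Maurer--Cartan equation says that the image is abelian. Conversely, if \(\iota\) is the inclusion of an abelian germ, then \(d\iota\) satisfies the Maurer--Cartan equation. So there is a unique \(y:M\to N\) with \(y(0)=1\) and \(y^{-1}dy=d\iota\), and it satisfies \(\pi\circ y=\iota\).
\end{proof}

The integral elements at \(o\) are the abelian subspaces of \(\g_1\). Let \(\A\) be the projective variety of those of dimension \(d\). Since \(\g_1=\g_1(\Sigma)\), we may assume \(\g=\g(\Sigma)\) when studying abelian germs. We write \(d(J)\) for the maximal dimension in \(\g_1(J)\). The word {\it conjugate} refers to \(G_0\).

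For an abelian subspace \(E\) put
\[\T(E)=\{\varphi\in\Hom(E,\g_1/E)\;|\;[\varphi x,y]=[\varphi y,x]\ \text{ for all }x,y\in E\}.\]
For \(E\in\A\) this contains the Zariski tangent space of \(\A\), which contains the image of \(\g_0\). Let \(\T^{(r)}(E)\) be the space of symmetric \((r+1)\)-linear maps \(\psi\) with \(\psi(x_1,\dots,x_r,\cdot)\in\T(E)\) for all \(x_i\).

\begin{prop}\label{jets}
If \(r\ge1\) and \(\T^{(r)}(E)=0\), then an abelian germ tangent to \(E\) is determined by its \(r\)-jet.
\end{prop}
\begin{proof}
The germ is the graph of a map \(\sigma\) from \(E\) to a complement, with \(\sigma'(0)=0\) and \([\sigma'x,y]+[x,\sigma'y]+[\sigma'x,\sigma'y]=0\). If the difference of two solutions has lowest term of degree \(t+1\), that term lies in \(\T^{(t)}(E)\). This space vanishes for \(t\ge r\).
\end{proof}

\begin{prop}\label{tensor}
Let \(X,W\) be vector spaces with \(\dim X\ge2\). A germ \(M\subset X\otimes W\) whose tangent spaces all have the form \(X\otimes U\) is linear.
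\end{prop}
\begin{proof}
Write \(T_0M=X\otimes U\) and \(W=U\oplus U'\), and let \(u^a\in U\), \(z^a\in U'\) be the components of a point in a basis of \(X\). On \(M\) we have \(dz^a=b\,du^a\), with a matrix \(b\) independent of \(a\). Hence \(db\wedge du^a=0\). By Cartan's lemma the entries of \(db\) are combinations of those of \(du^a\), for each \(a\). Thus \(db=0\).
\end{proof}

\subsection{Ruled Germs}

Let \(K\subset\Sigma\) be such that \(F=\g_1(K)\) is abelian, and let \(F^c\) be the centralizer of \(F\) in \(\g_1\). An abelian germ of dimension \(\dim F+1\) is {\it \(K\)-ruled} if it is foliated by affine subspaces parallel to conjugates of \(F\). Under Proposition~\ref{model} the leaves become translates of \(D(K)\); this is the precise meaning of type (R).

\begin{prop}\label{ruled}
a) Take holomorphic curves \(a(t)\in\g_0\) and \(b(t)\in F^c\) with \([a(t),F]\subset F^c\) and \(b(0)\notin F\). Solve \(g'=ga\), \(\gamma'=gb\) with \(g(0)=1\), \(\gamma(0)=0\). Then \(\{\gamma(t)+g(t)x\;|\;x\in F\}\) is \(K\)-ruled, and every \(K\)-ruled germ is conjugate to one of these.

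b) Let \(M\) be an abelian germ, and let \(\rho\) be a linear map on \(\g_1\) which has generic rank one on \(M\). Suppose that wherever the rank is one, \(TM\cap\ker\rho\) is a conjugate of \(F\) depending only on the line \(\rho(TM)\). Then \(M\) is \(K\)-ruled.
\end{prop}
\begin{proof}
a) Any germ foliated in this way has the form \(\{\gamma(t)+g(t)x\}\). With \(a=g^{-1}g'\) and \(b=g^{-1}\gamma'\), its tangent spaces are \(g(F+\C(b+[a,x]))\). They are abelian for all small \(x\) exactly when \(b\in F^c\) and \([a,F]\subset F^c\).

b) We may assume \(F\ne0\). Near a point of rank one the image of \(\rho\) is a smooth curve. So \(TM\cap\ker\rho\) is constant along the fibers, and these are affine. Regard \(M\) as a graph over a ball in \(T_0M\). By analytic continuation each of these fibers extends over a whole hyperplane section of the ball, on which \(\rho\) is constant. Two distinct sections cannot meet: all the sections near the second would meet the first, and \(\rho\) would be constant on an open set. Hence \(TM\cap\ker\rho\) has a limit at the origin, since two different limits would produce intersecting sections. By Riemann's theorem it extends holomorphically near the origin. By continuity the extended distribution is integrable with affine leaves. Its values are conjugate to \(F\), because \(F\) is stable under a Borel subgroup of \(G_0\) and so has a closed orbit.
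\end{proof}

\section{Splitting of Maximal Dimensional Germs}

\subsection{Ideals of Roots}

Let \(I\) be the set of marked nodes and \(\Delta_1\) the set of roots of degree one, with root vectors \(e_\alpha\). The support of \(\alpha\in\Delta_1\) is connected and contains exactly one marked node. This gives decompositions \(\Delta_1=\bigsqcup_{i\in I}\Delta^i\) and \(\g_1=\bigoplus\uu^i\). For \(I'\subset I\) put \(\uu^{I'}=\bigoplus_{i\in I'}\uu^i\). We write \(\Delta_1(J)\) for the set of roots of \(\g_1(J)\).

Let \(B\subset G_0\) be the Borel subgroup belonging to the negative roots. The \(B\)-stable subspaces of \(\g_1\) are the spans \(E_\Phi\) of the \(e_\alpha\), \(\alpha\in\Phi\), where \(\Phi\subset\Delta_1\) is an {\it ideal}, that is, a lower set for the usual order on roots. Put \(\Phi^i=\Phi\cap\Delta^i\). The support of an ideal is the union of the supports of its elements. Two roots in \(\Delta_1\) are {\it neighbors} if their sum is a root. An ideal is {\it commuting} if it contains no pair of neighbors, and {\it maximum} if in addition it has \(d\) elements.

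\begin{rem}\label{borel}
By Borel's fixed point theorem, the closure of each \(G_0\)-orbit in \(\A\) contains \(E_\Phi\) for a maximum ideal \(\Phi\). The orbit of \(E_\Phi\) is closed. If \(\T(E_\Phi)\) is the image of \(\g_0\), it is also open. If this holds for every maximum ideal, then \(\A\) is the union of these orbits.
\end{rem}

\begin{prop}\label{path}
Let \(\Phi'\subset\Delta^i\) and \(\Phi''\subset\Delta^j\) be ideals with \(i\ne j\) and \([E_{\Phi'},E_{\Phi''}]=0\). Then their supports are distant.
\end{prop}
\begin{proof}
Otherwise the supports together cover the path from \(i\) to \(j\). Let \(p\) be the last node of the path in the support of \(\Phi'\), and \(q\) the next node. The sum of the simple roots from \(i\) to \(p\) is a root lying below an element of \(\Phi'\), so it is in \(\Phi'\). Likewise the sum from \(q\) to \(j\) is in \(\Phi''\). These two roots are neighbors.
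\end{proof}

\subsection{Products}

The next result extends Proposition~\ref{path} to subspaces with no invariance property.

\begin{prop}\label{separate}
Let \(I=I'\sqcup I''\), and let \(W'\subset\uu^{I'}\) and \(W''\subset\uu^{I''}\) be subspaces with \([W',W'']=0\). After a simultaneous conjugation, \(W'\subset\g_1(J')\) and \(W''\subset\g_1(J'')\), where \(J',J''\) are distant and have their marked nodes in \(I',I''\) respectively.
\end{prop}
\begin{proof}
Take the compact form of \(\g\) adapted to the grading, which contains the Lie algebra of \(V\). It gives a Hermitian product and an antilinear map \(x\mapsto x^*\), exchanging opposite root spaces, with \((\ad x)^*=\ad x^*\). For a basis \(x_a\) of \(W''\) put \(\zeta=\sum[x_a^*,x_a]\in\g_0\). If \(y\in\uu^{I'}\) then \([x_a^*,y]=0\), since no root has coefficients of both signs. Hence
\[\langle[\zeta,y],y\rangle=\sum_a\|[x_a,y]\|^2 .\]
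So \(\ad\zeta\) is nonnegative on \(\uu^{I'}\), and its kernel \(C'\) there contains \(W'\).

Since \(\zeta^*=\zeta\), after conjugating by \(V\) we may assume that \(\zeta\) lies in the Cartan subalgebra and that the unmarked simple roots are nonnegative on it. By the formula above, so are the simple roots in \(I'\). Thus the roots of \(\uu^{I'}\) that vanish on \(\zeta\) form an ideal, and \(C'\) is \(B\)-stable. Its centralizer \(C''\) in \(\uu^{I''}\) is \(B\)-stable too, and contains \(W''\). By Proposition~\ref{path} the supports \(J',J''\) of these two ideals are distant.
\end{proof}

Say that \(E\in\A\) {\it splits} if \(E=(E\cap\uu^{I'})\oplus(E\cap\uu^{I''})\) for some partition of \(I\) into nonempty sets.

\begin{prop}\label{product}
Let \(M\) be a \(d\) dimensional abelian germ whose tangent spaces all split. Then \(M\) is conjugate to a product \(M'\times M''\) of maximal dimensional abelian germs in \(\g_1(J')\) and \(\g_1(J'')\), where \(J',J''\) are distant proper subdiagrams.
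\end{prop}
\begin{proof}
Splitting along a given partition is a closed analytic condition, so one partition works on all of \(M\). The ranks of the projections of \(M\) to \(\uu^{I'}\) and \(\uu^{I''}\) are lower semicontinuous with sum \(d\), hence constant. So the images are germs of manifolds \(M',M''\), and \(M=M'\times M''\) by dimension. Every tangent space of \(M'\) now commutes with every tangent space of \(M''\). Therefore the linear spans of \(M'\) and \(M''\) commute, and Proposition~\ref{separate} applies to them. Finally \(d(J')+d(J'')\le d\), so both factors have maximal dimension.
\end{proof}

\section{Diagrams with One Marked Node}

In this section we prove the following.

\begin{thm}\label{onenode}
Let \(\Sigma\) be connected with one marked node. If \(\Sigma\) is one of the diagrams \(J\) of Definition~\ref{elementary}, then every \(d\) dimensional abelian germ is elementary. Otherwise every maximum ideal is \(\Delta_1(J)\) for a proper subdiagram \(J\), and every \(d\) dimensional abelian germ is conjugate to one of these spaces \(\g_1(J)\).
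\end{thm}

This is clear for Hermitian diagrams and for the contact diagrams
\[B_n(2),\ C_n(1),\ D_n(2),\ E_6(2),\ E_7(1),\ E_8(8),\ F_4(1),\ G_2(2).\]
It is also clear for \(G_2(1)\), where \(\g_1\) is a nonabelian plane. Propositions~\ref{classical}, \ref{typeE} and \ref{typeF} cover all remaining cases.

\subsection{Classical Types}

For \(B_n(k)\), and for \(D_n(k)\) with \(k\le n-2\), we have \(\g_1=X\otimes W\), where \(\dim X=k\) and \(W\) has a nondegenerate symmetric form. The bracket is \([x\otimes u,y\otimes u']=\langle u,u'\rangle\,x\wedge y\). For \(C_n(k)\) with \(k<n\) the form is skew and the wedge is replaced by the symmetric product. We allow any \(m=\dim W\ge1\), and use the identity component of \(GL(X)\times\operatorname{Aut}(W)\) as \(G_0\).

\begin{prop}\label{classical}
Assume \(k\ge3\) in the symmetric case and \(k\ge2\) in the skew case. The abelian subspaces of maximal dimension are
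\[X\otimes U\quad(m\text{ even}),\qquad X\otimes U+x_0\otimes U^\perp\quad(m\text{ odd}),\]
with \(U\) maximal isotropic and \(x_0\ne0\). The abelian germs of this dimension are linear if \(m\) is even, and are foliated by affine spaces parallel to spaces \(X\otimes U\) if \(m\) is odd.
\end{prop}
\begin{proof}
A \(B\)-stable subspace is \(\bigoplus x_s\otimes A_s\) with \(A_1\supset\dots\supset A_k\). In the skew case it is abelian exactly when \(A_1\) is isotropic. In the symmetric case the condition is \(A_1\perp A_2\). The dimension is then at most \(m+(k-2)\lfloor m/2\rfloor\), with equality exactly when \(A_2=\dots=A_k=U\) and \(A_1=U^\perp\). So the \(B\)-stable \(E\in\A\) have the stated form.

Let \(\varphi\in\T(E)\). For \(u,u'\in U\) let \(A_{u,u'}x\in X\) be the contraction of \(\varphi(x\otimes u)\) with \(u'\). Then
\[A_{u,u'}x\cdot y=A_{u',u}y\cdot x\]
in \(\bigwedge^2X\), respectively \(S^2X\). Wedging with \(x\), respectively using divisibility by \(x\), gives \(A_{u,u'}x\in\C x\). So the \(A_{u,u'}\) are scalars, skew, respectively symmetric, in \(u,u'\). After subtracting an infinitesimal isometry of \(W\) we may assume that they vanish. For \(m\) even this means \(\varphi=0\).

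For \(m\) odd write \(W=U\oplus\C v\oplus U'\), with \(U'\) isotropic and \(v\) a unit vector orthogonal to \(U\oplus U'\). Subtracting an element of \(\mathfrak{gl}(X)\), we may also assume \(\varphi(x_0\otimes v)\in X\otimes U'\). Let \(y_u\) be its contraction with \(u\in U\). We have \(\varphi(x\otimes u)=C_ux\otimes v\) with \(C_u:X\to X/\C x_0\), and \(C_ux\wedge x_0=y_u\wedge x\) for all \(x\). Wedging with \(x_0\) gives \(y_u=\lambda(u)x_0\), and then \(\lambda\in U^*\) determines \(\varphi\). The elements of \(v\wedge U'\subset\mathfrak{so}(W)\) realize every \(\lambda\). So in all cases \(\T(E)\) is the image of \(\g_0\), and Remark~\ref{borel} gives the first assertion.

For \(m\) even the germs are linear by Proposition~\ref{tensor}. For \(m\) odd, \(U\) is a holomorphic function on the germ. The symmetry of the second fundamental form gives
\[y\otimes dU(x\otimes u)u'=x\otimes dU(y\otimes u')u\quad\text{in }(X/\C x_0)\otimes(W/U).\]
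Taking \(x,y\) independent modulo \(x_0\), we see that \(dU\) vanishes on \(X\otimes U\). So the distribution \(X\otimes U\) is constant in its own directions. It is therefore integrable with affine leaves.
\end{proof}

\subsection{Types \(E_6\), \(E_7\) and \(E_8\)}

In a simply laced root system we normalize \(|\alpha|^2=2\). The roots are then exactly the vectors of square length two in the root lattice. Distinct elements of \(\Delta_1\) have inner product \(1\), \(0\) or \(-1\), and the last value characterizes neighbors.

\begin{prop}\label{twoneighbors}
Let \(\Sigma\) be simply laced, and let \(\Phi\) be a commuting ideal such that each root of \(\Delta_1\setminus\Phi\) has at least two neighbors in \(\Phi\).

a) \(\T(E_\Phi)\) is the image of \(\g_0\).

b) Every weight of \(\T^{(1)}(E_\Phi)\) is \(-\gamma\) for some \(\gamma\in\Delta_1\).
\end{prop}
\begin{proof}
a) Let \(\varphi\ne0\) have weight \(\mu\), so that \(\varphi e_\alpha=c_\alpha e_{\alpha+\mu}\), and let \(\Omega=\{\alpha\;|\;\varphi e_\alpha\ne0\}\). For \(\alpha\in\Omega\) we have \((\alpha,\mu)=-|\mu|^2/2\). Let \(\alpha'\in\Phi\setminus\{\alpha\}\) be a neighbor of \(\alpha+\mu\). The equation \([\varphi e_\alpha,e_{\alpha'}]=[\varphi e_{\alpha'},e_\alpha]\) shows that
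\begin{equation}\label{link}
\alpha'\in\Omega,\qquad \alpha\text{ is a neighbor of }\alpha'+\mu,\qquad(\alpha,\alpha')=|\mu|^2/2-1,
\end{equation}
and that \(c_\alpha\) determines \(c_{\alpha'}\). Such an \(\alpha'\) exists, so \(|\mu|^2\) is \(2\) or \(4\). In both cases \((\alpha+\mu,\alpha)\ge0\), so there are two such neighbors \(\alpha',\alpha''\).

Suppose \(|\mu|^2=4\). Then \((\alpha,\alpha')=(\alpha,\alpha'')=1\). Also \((\alpha',\alpha'')=1\), as otherwise \((\alpha'+\mu,\alpha'')=-2\). The vectors
\[\epsilon_0=\mu/2,\qquad\epsilon_1=\alpha+\epsilon_0,\qquad\epsilon_2=\alpha'+\epsilon_0,\qquad\epsilon_3=\alpha''+\epsilon_0\]
are orthonormal, and the \(\pm\epsilon_s\pm\epsilon_t\) are the roots of a subalgebra \(\mathfrak{so}_8\). In it the roots \(\epsilon_s\pm\epsilon_0\) span the space \(X\otimes W\) of Proposition~\ref{classical} with \(k=3\), \(m=2\). Now \(\varphi\) restricts to a nonzero element of \(\T(X\otimes U)\), which was computed there to be \(\bigwedge^2U^*=0\). This is a contradiction.

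So \(\mu\) is a root of \(\g_0\). On \(\Omega_\mu=\{\alpha\in\Phi\;|\;\alpha+\mu\in\Delta_1\setminus\Phi\}\), join two roots when they are orthogonal. By (\ref{link}) applied to \(\ad e_\mu\), the roots joined to \(\alpha\) are exactly the neighbors of \(\alpha+\mu\) in \(\Phi\), so there are at least two. If \(\{\alpha,\alpha'\}\) and \(\{\delta,\delta'\}\) were edges in different components, the four cross products would be \(1\), whence \(|\alpha+\alpha'-\delta-\delta'|^2=0\). Then \(\alpha\) could be joined only to \(\delta+\delta'-\alpha\). So the graph is connected, one coefficient determines \(\varphi\), and \(\varphi\) is a multiple of \(\ad e_\mu\).

b) Let \(\psi\) have weight \(\nu\), with \(\psi(e_\alpha,e_{\alpha'})\ne0\). By a), \(\alpha+\nu\) and \(\alpha'+\nu\) are roots and \((\alpha+\nu,\alpha')=-1\). Let \(\alpha''\in\Phi\) be a neighbor of \(\alpha+\alpha'+\nu\). By (\ref{link}) for \(\psi(e_\alpha,\cdot)\), we have \(\psi(e_\alpha,e_{\alpha''})\ne0\), and \(\alpha'\) is a neighbor of \(\alpha+\alpha''+\nu\). By (\ref{link}) for \(\psi(e_{\alpha''},\cdot)\) we get \((\alpha,\alpha')=0\). Hence \((\nu,\alpha')=-1\), and \(|\alpha'+\nu|^2=2\) gives \(|\nu|^2=2\). So \(\nu\) is a root, and its degree is \(-1\).
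\end{proof}

\begin{prop}\label{typeE}
Let \(\Sigma=E_n(i)\) be neither Hermitian nor contact. There is a unique maximum ideal \(\Phi\), and \(\A\) is the orbit of \(E_\Phi\).

a) If \(\Sigma\ne E_8(1)\), then \(\Phi=\Delta_1(J)\) with \(J\) proper, and \(E_\Phi\) is the only abelian germ tangent to \(E_\Phi\).

b) If \(\Sigma=E_8(1)\), then \(d=22\). The horizontal germs tangent to \(E_\Phi\) are the germs \(\exp(te_{-\alpha_1})\exp(E_\Phi)\cdot o\), \(t\in\C\), and these are distinct.
\end{prop}
\begin{proof}
We first find \(\Phi\) and check the hypothesis of Proposition~\ref{twoneighbors}.

Suppose that \(i\) is not an end node. Removing an arm of type \(A_{a-1}\) attached to \(i\) leaves a Hermitian diagram \(J_0\), and \(\g_1=\C^a\otimes W\) with \(W=\g_1(J_0)\), as in the table below. The roots are the pairs \((s,v)\) with \(1\le s\le a\) and \(v\in\Delta_1(J_0)\). Two of them, \((s,v)\) and \((s',v')\), are neighbors exactly when \(s\ne s'\) and \(v\perp v'\). An ideal is given by sets \(A_1\supset\dots\supset A_a\), and it is commuting when no element of \(A_1\) is orthogonal to one of \(A_2\). If \(b=|A_2|\), its size is at most \((a-1)b+n_b\). Here \(n_b\) is the largest number of roots of \(W\) that are orthogonal to no member of a set of \(b\) pairwise nonorthogonal roots.
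\[
\begin{array}{l|c|l|l}
\Sigma&a&W&n_0,n_1,\dots\\ \hline
E_n(4)&2&\C^3\otimes\C^t,\ t=n-3&3t,\ t+2,\ t,\dots,t\quad(b\le t)\\
E_n(3)&2&\bigwedge^2\C^t,\ t=n-1&\binom t2,\ 2t-3,\ t,\ t-1,\dots,t-1\quad(b<t)\\
E_7(5),E_8(5)&3,4&\bigwedge^2\C^5&10,7,5,4,4\\
E_7(6),E_8(6)&2,3&\C^{16}&16,11,8,6,5,5\\
E_8(7)&2&\C^{27}&27,17,12,9,7,6,6
\end{array}
\]
(The diagram \(E_6(5)\) is isomorphic to \(E_6(3)\).) To obtain the last column, use the graph of nonorthogonal pairs of roots of \(W\). Passing to the vertices adjacent to a given one takes \(\C^{27}\) to \(\C^{16}\), \(\C^{16}\) to \(\bigwedge^2\C^5\), \(\bigwedge^2\C^t\) to \(\C^2\otimes\C^{t-2}\), and \(\C^r\otimes\C^t\) to two disjoint complete graphs on \(r-1\) and \(t-1\) vertices.

Outside the third row the bound is largest only at \(b=0\). So \(\Phi=\Delta_1(J_0)\), and every other root has \(n_0-n_1\ge3\) neighbors in it. In the third row the bound is largest only at \(b=4\), and each \(A_s\) consists of the four pairs containing the index \(1\). This is \(\Delta_1(J)\) for a subdiagram of type \(A\), and every other root has \(2(a-1)\) neighbors in it.

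For \(E_7(2)\) and \(E_8(2)\) the roots are the triples in \(\{1,\dots,n\}\), and neighbors are disjoint triples. For \(n>6\) an intersecting family of triples has at most \(\binom{n-1}2\) members, with equality only if they have a common element \cite{EKR,HiM}. So \(\Phi\) consists of the triples containing \(1\), that is, \(\Phi=\Delta_1(\Sigma\setminus\{1\})\). Every other triple has \(\binom{n-4}2\ge3\) neighbors in it.

For \(E_8(1)\) the roots are the even subsets of \(\{1,\dots,7\}\), with \(\alpha_1\) the empty set. Neighbors are sets whose symmetric difference has six elements. An ideal is closed under lowering an element and under deleting two elements. If a commuting ideal has a member of size at least four, it contains \(\{1,2,3,4\}\), hence not \(\{5,6\}\). Each of its members then has at most one element greater than \(4\). There are eight sets with no such element, and the \(24\) sets with one form four hexagons under the neighbor relation. So the ideal has at most \(8+4\cdot3=20\) members. Thus \(\Phi\) consists of the \(22\) sets of size at most two. Every other set has at least three neighbors in it.

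Remark~\ref{borel} and Proposition~\ref{twoneighbors} now show that \(\A\) is one orbit. Moreover, a nonzero element of \(\T^{(1)}(E_\Phi)\) of weight \(-\gamma\) yields a relation
\[\alpha+\alpha'=\beta+\gamma,\qquad\alpha,\alpha'\in\Phi,\quad\beta\in\Delta_1\setminus\Phi,\quad\gamma\in\Delta_1 .\]
If \(\Phi=\Delta_1(J)\) this is impossible, because \(\beta\) would be supported in \(J\). So Proposition~\ref{jets} gives a).

For \(E_8(1)\), counting elements shows that \(\gamma=\alpha_1\) and that \(\alpha,\alpha'\) are disjoint pairs. For \(\psi\in\T^{(1)}\) and a pair \(\alpha\), the map \(\psi(e_\alpha,\cdot)\) is a multiple of \(\ad e_{\alpha-\alpha_1}\). So it is either zero, or nonzero on all ten pairs disjoint from \(\alpha\). The graph of disjoint pairs is connected, hence \(\dim\T^{(1)}\le1\). An element of \(\T^{(2)}\) is then \(\xi\otimes\psi\) with \(\xi\in E_\Phi^*\). If it were nonzero, symmetry would force each \(\psi(x,\cdot)\) to vanish on \(\ker\xi\), whereas one of these maps has rank ten. So \(\T^{(2)}=0\), and a germ is determined by its quadratic term.

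By the Campbell--Hausdorff formula, the linear model of \(\exp(te_{-\alpha_1})\exp(E_\Phi)\cdot o\) is parameterized by
\[x\longmapsto x+\tfrac t2[[e_{-\alpha_1},x],x]+O(|x|^3),\qquad x\in E_\Phi .\]
The double bracket is nonzero modulo \(E_\Phi\) at \(x=e_{\{1,2\}}+e_{\{3,4\}}\). So each element of \(\T^{(1)}\) occurs for exactly one \(t\), which proves b).
\end{proof}

\subsection{Type \(F_4\)}

\begin{prop}\label{typeF}
a) For \(F_4(2)\) and \(F_4(3)\) the only maximum ideal is \(\Delta_1(J)\), with \(J=\{2,3,4\}\) and \(J=\{3,4\}\) respectively. Every \(d\) dimensional abelian germ is conjugate to \(\g_1(J)\).

b) For \(F_4(4)\) we have \(d=2\), and \(\A\) is the orbit of \(\g_1(\{3,4\})\). The abelian germs tangent to this plane correspond to the solutions \((u,v)\) of (\ref{pde}) with zero \(2\)-jet at the origin.
\end{prop}
\begin{proof}
a) For \(F_4(2)\) we have \(\g_1=\C^2\otimes W\) with \(W=S^2\C^3\). The bracket is \((y\wedge y')\,w\times w'\), where \(w\times w'=\det(w,w',\cdot)\) is obtained by polarizing the determinant. For \(0\ne e\in\C^3\), the spaces \(\C e^2\) and \(e\cdot\C^3\) are the annihilators of each other under \(\times\). A \(B\)-stable abelian subspace is \(y_1\otimes A_1\oplus y_2\otimes A_2\) with \(A_1\supset A_2\) and \(A_1\times A_2=0\). If \(A_2\ne0\) it contains a square \(e^2\), so \(A_1\subset e\cdot\C^3\) and the dimension is at most four. Hence the maximum is \(y_1\otimes W\).

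An element of \(\T(y_1\otimes W)\) is a map \(\varphi:W\to W\) with \(\varphi w\times w'=\varphi w'\times w\). Put \(w=e^2\) and evaluate on \(e\cdot\C^3\). This shows that \(\varphi(e^2)\) annihilates \(e\cdot\C^3\). So every square is an eigenvector, and \(\varphi\) is scalar. By Remark~\ref{borel}, \(\A\) consists of the spaces \(y\otimes W\), and Proposition~\ref{tensor} applies.

For \(F_4(3)\) we have \(\g_1=\C^3\otimes\C^2\), and the kernel of the bracket in \(\bigwedge^2\g_1\) is \(S^2\C^3\otimes\bigwedge^2\C^2\). A symmetric tensor of rank \(r\) gives a bivector of rank \(2r\). So the abelian planes are the spaces \(x\otimes\C^2\). No two of them meet in a line, so \(d=2\). Again Proposition~\ref{tensor} applies.

b) An ideal with at least three elements contains the neighbors \(\alpha_3+\alpha_4\) and \(\alpha_2+\alpha_3+\alpha_4\). So \(d=2\), and the only maximum ideal spans \(Y=\g_1(\{3,4\})\). Grade by the coefficient of \(\alpha_2\). Under the groups \(SL(X)\) and \(SL(Y)\) of the nodes \(1\) and \(3\),
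\[\g_1=Y\oplus(X\otimes Y)\oplus Y\quad(\text{degrees }0,1,2),\qquad\g_2=X\oplus S^2Y\oplus X\quad(\text{degrees }1,2,3).\]
Each bracket allowed by the degrees is nonzero, and is determined by equivariance up to a scalar.

Consider the graph over the first summand of three matrices \((C_1,C_2,Z)\). Its bracket vanishes in degree one when \(\operatorname{tr}C_1=\operatorname{tr}C_2=0\). In degree two, for a basis \(s,t\) of \(Y\), the condition is that \(s\cdot Zt-t\cdot Zs\) equal a fixed nonzero multiple of \(C_1s\cdot C_2t-C_2s\cdot C_1t\). By equivariance, and after rescaling the last summand, this says
\[Z=[C_1,C_2]+\lambda\cdot1,\qquad\lambda\in\C .\]
In degree three the condition is \(\operatorname{tr}(C_aZ)=0\), which follows. So this chart of \(\A\) is \(\C^7\). The closed orbit of \(Y\) is the variety of isotropic planes in \(\C^7\), of dimension seven. It therefore contains the chart, and by Remark~\ref{borel} it is \(\A\).

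A germ tangent to \(Y\) is the graph of three maps \(Y\to Y\), with Jacobians \(C_1,C_2,Z\). The trace conditions say that the first two maps are \((u_y,-u_x)\) and \((v_y,-v_x)\). Then \([C_1,C_2]=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)\) with
\[a=u_{xx}v_{yy}-u_{yy}v_{xx},\quad b=2(u_{xy}v_{yy}-u_{yy}v_{xy}),\quad c=2(u_{xy}v_{xx}-u_{xx}v_{xy}).\]
The matrix \(Z\) is a Jacobian exactly when \(\lambda_x=a_x+c_y\) and \(\lambda_y=b_x-a_y\). There is such a \(\lambda\), unique with \(\lambda(0)=0\), exactly when \(2a_{xy}+c_{yy}-b_{xx}=0\). This expression is twice the left hand side of (\ref{pde}).
\end{proof}

\section{Diagrams with Several Marked Nodes}

Throughout this section \(\Sigma\) is connected and \(|I|\ge2\).

\subsection{Exchanges}

Let \(\Phi\) be a maximum ideal and let \(i\ne j\) be marked nodes. An {\it exchange} \(i\to j\) consists of roots \(\alpha\in\Phi^i\) and \(\beta\in\Delta^j\setminus\Phi\) such that \((\Phi\setminus\{\alpha\})\cup\{\beta\}\) is again a maximum ideal. By maximality, \(\alpha\) is then the unique neighbor of \(\beta\) in \(\Phi\). The {\it exchange graph} of \(\Phi\) has vertex set \(I\), with an edge whenever there is an exchange in either direction.

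\begin{prop}\label{connected}
If \(E\in\A\) does not split and \(E_\Phi\) lies in the closure of its orbit, then the exchange graph of \(\Phi\) is connected.
\end{prop}
\begin{proof}
The center of \(G_0\) acts on the \(\uu^i\) by independent characters. So \(\T(E_\Phi)\) is the sum of a part fixed by the center and of the \(B\)-modules
\[\T_{ij}=\T(E_\Phi)\cap\Hom(E_{\Phi^i},\uu^j/E_{\Phi^j}),\qquad i\ne j.\]

We claim that \(\T_{ij}\ne0\) implies an exchange \(i\to j\). Let \(\mathfrak n=\bigoplus_{p>0}\g_p\), and let \(\partial:\bigwedge^d\g_1\to\bigwedge^{d-2}\g_1\otimes\g_2\) be the boundary map of Lie algebra homology. There are no boundaries in \(\bigwedge^d\g_1\), so \(\ker\partial\) is a submodule of \(H_d(\mathfrak n)\). By Kostant's theorem \cite{K}, every lowest weight of the \(G_0\)-module \(H_*(\mathfrak n)\) has multiplicity one in \(\bigwedge\mathfrak n\). Hence every \(B\)-eigenvector in \(\ker\partial\) is a wedge product of root vectors. Now choose a \(B\)-eigenvector \(\varphi\in\T_{ij}\), and let it act as a derivation on \(\bigwedge_{\alpha\in\Phi}e_\alpha\). The result is a well defined nonzero \(B\)-eigenvector, and the equation defining \(\T\) shows that it lies in \(\ker\partial\). So it is the wedge product of the root vectors of a set \((\Phi\setminus\{\alpha\})\cup\{\beta\}\). This set is an ideal because the line is \(B\)-stable, and is commuting because \(\partial\) kills the line. This proves the claim.

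Suppose that no edge joins the two parts of a partition \(I=I'\sqcup I''\). Take a central one parameter subgroup that scales \(\uu^{I'}\) by a nontrivial character and fixes \(\uu^{I''}\). By the claim it acts trivially on the Zariski tangent space of \(\A\) at \(E_\Phi\). Being reductive, it acts trivially on the local ring, and so on every irreducible component of \(\A\) through \(E_\Phi\). One of these contains \(E\). Thus \(E\) splits.
\end{proof}

A {\it segment} is a subdiagram which is either empty, or of type \(A\) with its first node as its only marked node. For a segment \(d(J)=|J|\). We shall repeatedly use the inequality
\begin{equation}\label{compete}
d\ge d(J_1)+\dots+d(J_r)\qquad\text{for pairwise distant }J_1,\dots,J_r .
\end{equation}

\begin{prop}\label{exchange}
For an exchange \(i\to j\), let \(K_t\) be the support of \(\Phi^t\setminus\{\alpha\}\), \(t\in I\). The supports of \(\Phi^i\) and of \(\Phi^j\cup\{\beta\}\) are \(K_i\sqcup\{p\}\) and \(K_j\sqcup\{q\}\), where \(p\) and \(q\) are adjacent nodes. Their union \(J_{ij}\) is distant from the other \(K_t\), and is one of
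\[A_n(1,n),\qquad B_n(1,n),\qquad G_2(1,2),\qquad F_4(2,4).\]
In the first three cases the two supports are segments with last nodes \(p\) and \(q\), and \(|\Phi^i|+|\Phi^j|=|J_{ij}|-1\).
\end{prop}
\begin{proof}
The set \(\Phi\setminus\{\alpha\}\) is an ideal. Either \(\alpha\) is simple, or subtracting a simple root from it gives an element of this ideal. So its support has at most one node outside \(K_i\). Similarly the support of \(\beta\) has at most one node outside \(K_j\). Since \(\alpha+\beta\) is a root, there are equal or adjacent nodes \(p\) and \(q\) in the supports of \(\alpha\) and \(\beta\). Proposition~\ref{path}, applied to both maximum ideals, shows that \(p\) is distant from \(K_j\), that \(q\) is distant from \(K_i\), and that \(J_{ij}\) is distant from the other \(K_t\). In particular \(p\notin K_i\) and \(q\notin K_j\). If \(p=q\), the connectedness of \(K_j\cup\{q\}\) would force \(K_j=\emptyset\) and \(p=j\), which is impossible. So \(J_{ij}\) consists of two sides joined by the edge \(pq\).

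By (\ref{compete}), the side \(J=K_i\cup\{p\}\) has the maximum ideal \(\Phi^i\) of full support, and
\begin{equation}\label{drop}
d(J)-d(J\setminus\{p\})=1 .
\end{equation}
Here \(p\) is an end node of \(J\), and \(p\ne i\) unless \(J=\{i\}\). The same holds for the other side. Moreover \(d(J_{ij})=|\Phi^i|+|\Phi^j|\).

The diagram \(J\) can be extended, so it is not of type \(E_8\), \(F_4\) or \(G_2\). By Theorem~\ref{onenode} it is Hermitian, contact, or \(B_m(k)\). If it is Hermitian, (\ref{drop}) says that only one root of \(\Delta_1(J)\) involves \(p\). The highest root is then the sum of the simple roots from \(i\) to \(p\), so \(J\) is a segment. For \(C_m(1)\), \(D_m(2)\) and \(E_6(2)\) the difference in (\ref{drop}) is \(0\), and for \(E_7(1)\) it is \(0\) or \(10\). For \(B_m(k)\) with \(m\ge3\), \(k\ge2\), we have \(d=k(m-k)+1\), while \(d(B_{m-1}(1))=2m-3\). This leaves two possibilities: \(p=m>k\), or \(p=1\) and \(k=m-1\ge3\).

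In the first, \(q\) is attached to the short node, so \(J_{ij}=F_4(2,4)\). In the second, the other side is simply laced and hence a segment. So \(J_{ij}=B_n(1,n-1)\) and \(|\Phi^i|+|\Phi^j|=n-1\). But the distant sets \(\{1,\dots,n-3\}\) and \(\{n-1,n\}\) give \(d(J_{ij})\ge n\), so this does not occur.

In all other cases both sides are segments. Then \(J_{ij}\) is a path with marked ends, \(d(J_{ij})=|J_{ij}|-1\), and only the edge \(pq\) can be multiple. Suppose that it is multiple, with \(a\) long and \(b\ge2\) short nodes. The long nodes together with the first short node form \(B_{a+1}(1)\), and the last \(b-2\) nodes form a segment. They give \(d(J_{ij})\ge2a+b-1>a+b-1\), a contradiction. Only the listed diagrams remain.
\end{proof}

\subsection{Integral Elements That Do Not Split}

\begin{thm}\label{unsplit}
If some \(E\in\A\) does not split, then \(\Sigma\) is one of
\[A_n(1,n),\quad B_n(1,n),\quad C_n(1,n-1),\quad F_4(2,4),\quad F_4(3,4),\quad G_2(1,2).\]
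\end{thm}
\begin{proof}
Choose \(\Phi\) as in Proposition~\ref{connected}, and let \(J_t\) be the support of \(\Phi^t\).

1) Assume \(|I|\ge3\). Consider a vertex \(i\) of the exchange graph joined to two vertices \(j\ne k\). The diagrams \(F_4(2,4)\) and \(G_2(1,2)\) cannot be extended, so all sides of the two exchanges are segments. Let \(\alpha,\beta,p,q\) belong to the exchange involving \(j\), and \(\alpha',\beta',p',q'\) to the one involving \(k\). Up to symmetry there are three cases.

a) \(i\to j\) and \(i\to k\). Then \(p=p'\) is the last node of \(J_i\), and \(\alpha=\alpha'\). The set \(J_j\cup\{q\}\) is distant from \(J_k\) and does not contain \(k\), so \(q\ne q'\). These two nodes are adjacent to \(p\), hence not to each other. So \(J_j\cup\{q\}\) and \(J_k\cup\{q'\}\) are distant. Replacing \(\alpha\) by both \(\beta\) and \(\beta'\) contradicts maximality.

b) \(j\to i\) and \(k\to i\). The roots \(\beta,\beta'\) have different neighbors in \(\Phi\), so they are distinct. Thus \(m=|J_i|\ge1\), and \(q\ne q'\) are both attached to the last node of \(J_i\) by simple edges. The diagram \(J_i\cup\{q,q'\}\) is the Hermitian diagram \(D_{m+2}(1)\), of dimension \(2m+2\). It is distant from \(J_j\setminus\{p\}\), from \(J_k\setminus\{p'\}\) and from the other \(J_t\). So (\ref{compete}) gives \(d\ge d+m\), a contradiction.

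c) \(j\to i\) and \(i\to k\). Now \(q\) and \(q'\) are attached to the last node \(p'\) of \(J_i\). As in a) they are distinct and not adjacent. If the edge \(pq\) is simple, then \(J_j\cup\{q\}\), \(J_i\setminus\{p'\}\) and \(J_k\cup\{q'\}\) are segments, distant from each other and from the other \(J_t\). This gives \(d\ge d+1\).

So \(pq\) is a double edge. Since \(J_i\cup\{q\}\) has at least two nodes, it is the long side, and \(p=j\). Now \(\Sigma\) has no branch node, so \(J_i=\{i\}\). The three nodes \(q',i,q\) are long. Thus \(\Sigma\) is of type \(B_n\), with \(j=n\), \(i=n-2\), \(q'=n-3\). Let \(a\) be the number of nodes of \(J_k\cup\{q'\}=\{k,\dots,n-3\}\). Then \(|\Phi^k|+|\Phi^i|+|\Phi^j|=a+1\), while the Hermitian diagram \(\{k+1,\dots,n-1\}\) has dimension \(2a\). So \(a=1\) and \(k=n-3\).

Every vertex of the exchange graph lies on a path of length two. We conclude that \(I=\{n-3,n-2,n\}\) and \(d=2\). The sets \(\{1,\dots,n-3\}\) and \(\{n\}\) give \(d\ge n-2\), so \(\Sigma=B_4(1,2,4)\). Here \(\g_1=\C\oplus\C^2\oplus(\C^2)^*\). As \(E\) does not split, it has a basis \((1,v,\xi)\), \((0,v',\xi')\). Two of the components of their bracket are \(v'\) and \(\xi\wedge\xi'\). So \(v'=0\), and after a change of basis \(\xi=0\). Then \(E\) splits after all. Hence \(|I|=2\).

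2) We now have \(d=d(J_{ij})\). If \(\Sigma=J_{ij}\) we are done. Otherwise \(J_{ij}\) is \(A_n(1,n)\) or \(B_n(1,n)\), \(d=n-1\), and an unmarked node \(r\) outside \(J_{ij}\) is attached to a node \(t\) of it. We number the nodes as in \(J_{ij}\).

For \(B_n(1,n)\) the edge \(rt\) is simple and \(t\) is \(1\) or \(n\). If \(t=1\), then \(\{r,1,\dots,n-1\}\) gives \(d\ge2(n-1)\). If \(t=n\), then \(\{1,\dots,n-2\}\) and \(\{n,r\}\) give \(d\ge n\). Both are impossible.

For \(A_n(1,n)\) we may assume \(t<n\) by symmetry. If the edge \(rt\) is simple, or if \(t\) is its long end, then \(\{1,\dots,t,r\}\) and \(\{t+2,\dots,n\}\) give \(d\ge n\). So every such \(r\) is a long node attached by a double edge. This leaves \(\Sigma=C_{n+1}(1,n)\) and \(\Sigma=F_4(3,4)\).
\end{proof}

\begin{prop}\label{twonodes}
For the diagrams of Theorem~\ref{unsplit}, every \(d\) dimensional abelian germ \(M\) is elementary, or is conjugate into \(\g_1(J)\) for a proper subdiagram \(J\).
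\end{prop}
\begin{proof}
The diagram \(A_n(1,n)\) is contact. For \(F_4(3,4)\) and \(G_2(1,2)\) any two roots of \(\Delta_1\) are neighbors, so \(d=1\). In the other cases let \(\rho\) be the projection onto the summand of the second marked node. If \(\rho\) vanishes on \(M\) we can delete that node, so assume that it does not.

For \(B_n(1,n)\) we have \(\g_1=X\oplus X^*\) with \(\dim X=n-1\). The bracket of \((x,\xi)\) and \((x',\xi')\) has components \(\xi(x')-\xi'(x)\) and \(\xi\wedge\xi'\). So \(d=\dim X\), and \(\rho\) has rank at most one on \(M\). Where the rank is one, the kernel is the hyperplane of \(X\) annihilated by the image. By Proposition~\ref{ruled}, \(M\) is of type (R).

For \(C_n(1,n-1)\) we have \(\g_1=X\oplus(X^*\otimes\C^2)\) with \(\dim X=n-2\). The bracket of \((x,\xi_1,\xi_2)\) and \((x',\xi_1',\xi_2')\) has components \(\xi_a(x')-\xi_a'(x)\) and \(\xi_1\xi_2'-\xi_2\xi_1'\in S^2X^*\). By unique factorization, an abelian subspace of \(X^*\otimes\C^2\) of dimension at least two lies in some \(X^*\otimes y\). It follows that \(d=\dim X\). If \(\rho\) has generic rank one, \(M\) is of type (R) as before. If the rank is larger, then in a suitable basis of \(\C^2\) we have \(d\xi_2=\tau\,d\xi_1\) near a general point, for a function \(\tau\). Now \(d\tau\wedge d\xi_1=0\) forces \(\tau\) to be constant. So \(M\) lies in a fixed \(X\oplus(X^*\otimes y)\), which is conjugate to \(\g_1(\{1,\dots,n-1\})\).

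For \(F_4(2,4)\) we have \(\g_1=(X\otimes S^2Y)\oplus Y\) with \(\dim X=\dim Y=2\). The bracket between the summands is contraction with the area form of \(Y\), so the centralizer of \(y\ne0\) in the first summand is \(X\otimes y^2\). The subdiagram \(B_3(2)\) gives \(d\ge3\), so \(\rho\) has a nonzero kernel on each tangent space. This kernel commutes with the image. Hence the rank is at most one, and where the image is \(\C y\) the kernel is \(X\otimes y^2\), a conjugate of \(\g_1(\{1,2\})\). Again Proposition~\ref{ruled} applies.
\end{proof}

\section{Classification and Rigidity}

\subsection{Mumford--Tate Domains}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
1) Move the base point to \(o\) and pass to the linear model \(M\). We show by induction on \(|\Sigma|\) that \(M\) is conjugate to a product of elementary germs. Components of \(\Sigma\) with no marked node can be discarded. If several components remain, the projections of any \(E\in\A\) to them span an abelian subspace containing \(E\), so \(E\) splits. If \(\Sigma\) is connected, has at least two marked nodes and is not listed in Theorem~\ref{unsplit}, then again every \(E\) splits. In both cases Proposition~\ref{product} reduces us to smaller diagrams. The remaining cases are covered by Theorem~\ref{onenode} and Proposition~\ref{twonodes}.

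Thus \(M=g(M_1\times\dots\times M_r)\) with \(g\in G_0\). Write \(g=vb\) with \(v\in V\) and \(b\in B\). The element \(b\) preserves each \(\g_1(J_a)\), and acts on it through the group \(G_0\) of \(J_a\). So \(bM_a\) is again elementary, and \(v\in G_\R\) gives the required congruence. Conversely, products of elementary germs are horizontal by Proposition~\ref{model}.

2) Suppose that \(E=L\oplus\C x\) and \(E'=L\oplus\C x'\) are distinct elements of \(\A\). For every holomorphic \(\sigma\) with \(\sigma(0)=\sigma'(0)=0\), the germ \(L+\{tx+\sigma(t)x'\}\) is abelian and tangent to \(E\). This proves (a).

The tangent space of a germ of type (L), (R) or (F) always shares a hyperplane with another abelian subspace of the same dimension. This is clear for Lagrangian subspaces. It follows for type (F), since \(\g_1(\{3,4\})\) is Lagrangian for the contact diagram \(\{2,3,4\}\). For type (R) it is enough that \(\dim F^c/F\ge2\). In the five rows of Definition~\ref{elementary} this dimension is \(k\), \(2\), \(3\), \(3\) and \(\dim\g_1(J)\).

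So if no \(E'\) exists, every germ tangent to \(E\) has only factors of types (H) and (E). The germ is the product of its parts in the components of \(\Sigma\), and a factor of type (E) occupies a whole component. Away from the components \(E_8(1)\), the linear model is therefore linear and equals its tangent space. It is the model of a translate of a Hermitian \(D(J)\). This subdomain is totally geodesic, being a component of the fixed set of a subtorus of \(V\). Each component \(E_8(1)\) contributes the family of Proposition~\ref{typeE}. This proves (b) and (c).
\end{proof}

\subsection{Period Domains}

\begin{proof}[Proof of Theorem~\ref{periodthm}]
Put \(H_i=H^{w-i,i}\). Then \(\g_1=Y_1\oplus\dots\oplus Y_{l+1}\), where \(Y_i=\Hom(H_{i-1},H_i)\) for \(i\le l\). The last block is \(S^2H_l^*\subset\Hom(H_l,H_{l+1})\) for \(w\) odd, and \(H_l^*\otimes H_{l+1}\) for \(w\) even. Elements of consecutive blocks commute exactly when their composition is zero. The only other nonzero bracket is the one on \(Y_{l+1}\) for \(w\) even, which is that of Proposition~\ref{classical}. Thus \(c(t)\) is the largest dimension of an abelian subspace of \(Y_{l+1}\) killing a given subspace of codimension \(t\) in \(H_l\). (For \(w\) even and \(t=2\) the bracket is a symplectic form.)

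Choose \(R_i\subset H_i\) of codimension \(q_i\), with \(R_0=0\). Choose an abelian \(E_{l+1}\subset Y_{l+1}\) of dimension \(c(q_l)\) killing \(R_l\). Then
\begin{equation}\label{standard}
\bigoplus_{i=1}^l\Hom(H_{i-1}/R_{i-1},R_i)\ \oplus\ E_{l+1}
\end{equation}
is abelian of dimension \(f(q)\). Conversely, let \(E=\bigoplus E_i\) be abelian, with \(E_i\subset Y_i\). Let \(R_i\) be any subspaces containing the images of \(E_i\) and killed by \(E_{i+1}\); the spans of the images will do. Then \(\dim E\le f(q)\), with equality only if \(E\) has the form (\ref{standard}). Applied to a maximum ideal, this gives \(d=\max f\).

Suppose that (i) holds. Replace \(R_i\) by a hyperplane in it, so as to pass from one maximum point to the other. The \(i\)th summand of (\ref{standard}) loses one dimension, so the next summand gains one. The new summand can be chosen to contain the old. This needs comment only for \(i=l\) and \(w\) even. There the old value of \(q_l\) is not \(1\), since \(c(1)=c(2)\), and for \(q_l\ge2\) we can use the spaces displayed in Proposition~\ref{classical}. So two elements of \(\A\) meet in a hyperplane. If (ii) holds, we get the same conclusion by varying \(E_{l+1}\) alone.

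Conversely, suppose that case (2a) occurs. The pairs \(L\subset L'\) of subspaces of dimensions \(d-1\) and \(d+1\) with \([L,L']=0\) then form a nonempty projective variety. Take a \(B\)-fixed pair, and write \(L'=L\oplus\C e_\alpha\oplus\C e_\beta\). Then \(E=L\oplus\C e_\alpha\) and \(E'=L\oplus\C e_\beta\) lie in \(\A\), and \([e_\alpha,e_\beta]\ne0\).

If \(e_\alpha\in Y_i\) and \(e_\beta\in Y_{i+1}\), then for \(j\ne i\) we can use the span of the images of \(L'\cap Y_j\) as \(R_j\) for both spaces. We obtain maximum points \(q,q'\) which agree outside the \(i\)th coordinate. Comparing the \(i\)th summands gives \(q_{i-1}(q_i'-q_i)=1\), which is (i). Otherwise \(w\) is even and both root vectors lie in \(Y_{l+1}\). Then \(E,E'\) have the form (\ref{standard}) with the same \(R_i\), and their last summands meet in a hyperplane. This requires \(m>0\) and \(q_l\ge2\), and by Proposition~\ref{classical} it is impossible for \(q_l\ge3\) and \(m\) even. So (ii) holds. The last assertion follows from Theorem~\ref{mainthm}.
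\end{proof}

\begin{cor}\label{simple}
Suppose that \(h_i\ne1\) for all \(i<l\). If \(w\) is even, suppose also that \(m\) is even and \(h_l\ne2\). Then every maximal dimensional germ is Hermitian symmetric and is determined by its tangent space.
\end{cor}
\begin{proof}
In case (i) we would have \(i\ge2\) and \(0<q_{i-1}<h_{i-1}\). The function \(f\) is affine in \(q_{i-1}\) with slope \(h_i-q_i-q_{i-2}\), and this cannot vanish at both maximum points. In case (ii) we would have \(q_l=2<h_l\), so \(l\ge1\). Comparison with \(q_l=1\) gives \(q_{l-1}=0\), and then \(q_l=3\) gives a larger value.
\end{proof}

\begin{ex}
The tangent space cannot be replaced by the base point in Corollary~\ref{simple}. For the Hodge numbers \((2,3,3,2)\) the values of \(f\) are \(6,5,5,6\). There are two congruence classes, the domains of \(SU(2,3)\) and of \(Sp(6,\R)\); compare the counterexamples in \cite{R}. For \((2,2,2,4,4,2,2,2)\) we have \(d=14\), attained at \(q=(2,1,0,4)\) among other points. Varying the line \(R_1\) gives a projective line of maximal dimensional germs through each point. Each is the product of two \(2\)-balls and the Siegel space of genus four.
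\end{ex}

\subsection{Global Variations}

\begin{cor}
Let \(\g\) be simple and \(d>0\). Suppose that a variation of Hodge structure on a connected complex manifold has monodromy Zariski dense in \(G\) and a period map of generic rank \(d\). Then \(\Sigma\) is the whole Dynkin diagram of \(\g\), and it is one of the diagrams of type (H), (L), (R) or (F). For a period domain with \(w\ge3\) and \(h^{w,0}\ne0\), the Hodge numbers are \((1,1,1,1)\) or \((1,a,1,a,1)\).
\end{cor}
\begin{proof}
The Zariski closure in \(\check D\) of the image of the universal cover is stable under \(G\), so it is \(\check D\). By analytic continuation it is also the closure of any \(d\) dimensional germ of the image. A product as in Theorem~\ref{mainthm} lies in a proper subvariety unless it has a single factor whose diagram is that of \(\g\). A germ of type (E) lies in an algebraic variety of dimension \(22<\dim\check D\). This proves the first assertion. For a period domain it follows that no \(h_i\) with \(0\le i\le w\) vanishes, so there are at least two marked nodes when \(w\ge3\). In odd weight the type is \(C_n\) with the node \(n\) marked, which leaves only \(C_2(1,2)=B_2(1,2)\). In even weight the type is \(B_n\) or \(D_n\). Since \(A_3(1,3)\) has weight two as a diagram of type \(D_3\), only \(B_n(1,n)\) is left.
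\end{proof}

\begin{rem}
For integral variations over a quasi-projective base, Khelifa \cite{Kh} obtains dimension bounds in level at least three that are usually much smaller than \(d\). The corollary uses neither an integral structure nor an algebraic base.
\end{rem}

\begin{rem}
Our results concern germs of maximal dimension. Germs that are only maximal under inclusion are not classified here, and we do not decide which flexible germs come from geometry. A geometric Legendrian example that is not totally geodesic is given in \cite{CT2}.
\end{rem}

\begin{thebibliography}{CKT}

\bibitem[C]{C} J. A. Carlson, {\it Bounds on the dimension of variations of Hodge structure}, Trans. Amer. Math. Soc. {\bf 294} (1986), 45--64; erratum, {\bf 299} (1987), 429.

\bibitem[CKT]{CKT} J. A. Carlson, A. Kasparian and D. Toledo, {\it Variations of Hodge structure of maximal dimension}, Duke Math. J. {\bf 58} (1989), 669--694.

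\bibitem[CT1]{CT} J. A. Carlson and D. Toledo, {\it Variations of Hodge structure, Legendre submanifolds, and accessibility}, Trans. Amer. Math. Soc. {\bf 311} (1989), 391--411.

\bibitem[CT2]{CT2} J. A. Carlson and D. Toledo, {\it Non-geodesic variations of Hodge structure of maximum dimension}, arXiv:1703.00636.

\bibitem[DL]{DL} C. Ding and Q. Li, {\it Homological rigidity and Schur rigidity of Schubert varieties in rational homogeneous spaces}, arXiv:2607.18593.

\bibitem[EKR]{EKR} P. Erd\H{o}s, C. Ko and R. Rado, {\it Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford (2) {\bf 12} (1961), 313--320.

\bibitem[HiM]{HiM} A. J. W. Hilton and E. C. Milner, {\it Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford (2) {\bf 18} (1967), 369--384.

\bibitem[Ho]{H} J. Hong, {\it Rigidity of smooth Schubert varieties in Hermitian symmetric spaces}, arXiv:math/0410138.

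\bibitem[HoM]{HM} J. Hong and N. Mok, {\it Schur rigidity of Schubert varieties in rational homogeneous manifolds of Picard number one}, arXiv:2005.01366.

\bibitem[Kh]{Kh} N. Khelifa, {\it Global variations of Hodge structures of maximal dimension}, arXiv:2412.07053.

\bibitem[Ko]{K} B. Kostant, {\it Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) {\bf 74} (1961), 329--387.

\bibitem[M]{M} R. Mayer, {\it Coupled contact systems and rigidity of maximal dimensional variations of Hodge structure}, Trans. Amer. Math. Soc. {\bf 352} (2000), 2121--2144.

\bibitem[P]{P} D. I. Panyushev, {\it Casimir elements associated with Levi subalgebras of simple Lie algebras and their applications}, arXiv:1912.00341.

\bibitem[R]{R} C. Robles, {\it Schubert varieties as variations of Hodge structure}, Selecta Math. (N.S.) {\bf 20} (2014), 719--768.

\bibitem[RT]{RT} C. Robles and D. The, {\it Rigid Schubert varieties in compact Hermitian symmetric spaces}, arXiv:1102.1966.

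\end{thebibliography}

\end{document}
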